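\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theoreme}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}

\title[An elementary proof of Blache's congruence]{An elementary proof of Blache's congruence for $L$-functions of additive exponential sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blache has determined the $L$-function of an additive exponential sum over affine space, along the slope given by the $p$-density, in terms of explicit finite matrices. We give a short, self-contained proof of this congruence, and correct a sign in its statement. Dwork's theory is not used: the proof rests on an Euler product, the ordinary exponential series, and a remark on closed walks in a graph.
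\end{abstract}

\maketitle

\section*{Introduction}

Let $k:=\F_q$, with $q=p^m$. By a theorem of Manin \cite{manin}, the zeta function of a curve over $k$ is determined modulo $p$ by its Hasse--Witt matrix; Katz \cite{katz} found a similar formula for any proper $k$-scheme. These results only see the zeros and poles which are $p$-adic units. In \cite{bl}, Blache obtained an analogue for $L$-functions of additive exponential sums over affine space, whose first slope is positive. The purpose of this note is to give a simpler proof of his theorem.

Fix a finite set $D\subset\N^n$ lying in no coordinate hyperplane, a polynomial $f=\sum_{d\in D}c_dx^d$ over $k$, and a non trivial additive character $\psi$ of $\F_p$. With $k_r:=\F_{q^r}$, set
$$S_r(f):=\sum_{x\in k_r^n}\psi\left(\Tr_{k_r/\F_p}f(x)\right),\qquad L(\A^n,f;T):=\exp\Big(\sum_{r\geq1}S_r(f)\frac{T^r}{r}\Big).$$
Put $\zeta:=\psi(1)$, and let $\pi$ be the uniformizer of $\Z_p[\zeta]$ such that $\pi^{p-1}=-p$ and $\zeta\equiv1+\pi \bmod \pi^2$. The valuation $v_q$ is normalized by $v_q(q)=1$. For any rational $\lambda\geq0$ we have a subring of $\Z_p[\zeta][[T]]$, and an ideal of this subring,
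$$\cM_\lambda:=\Big\{\sum a_sT^s,\ v_q(a_s)\geq\lambda s\Big\},\qquad \cI_\lambda:=\Big\{\sum a_sT^s,\ v_q(a_s)>\lambda s\Big\}.$$
Any element of $\cM_\lambda$ with constant term $1$ is a unit.

Let $K$ be the unramified extension of $\Q_p$ of degree $m$, $\tau$ its Frobenius, and $\Gamma=(\gamma_d)_{d\in D}$ the family of Teichm\"uller lifts of the $c_d$. For a subset $I$ of $[n]:=\{1,\ldots,n\}$, possibly empty, let $D_I$ consist of the $d\in D$ whose coordinates outside $I$ vanish. Blache attaches to it a $p$-density $\delta_I:=\delta_p(D_I)$ and a square matrix $M_I:=M(\Gamma_I)$; both are recalled in Definition \ref{defM}. We write $\delta:=\delta_p(D)$.

\begin{theoreme}
\label{main}
The series $L(\A^n,f;T)$ lies in $\cM_\delta$, and in this ring
$$L(\A^n,f;T)\equiv\prod_I\det\left(1-q^{n-\#I}\pi^{m(p-1)\delta_I}T\,M_I^{\tau^{m-1}}\cdots M_I^\tau M_I\right)^{(-1)^{\#I+1}}\mod\cI_\delta,$$
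where $I$ runs over the subsets of $[n]$ such that $\delta_I+n-\#I=\delta$.
\end{theoreme}

The exponent of $\pi$ may be fractional, but we shall see that only integral powers of $\pi$ occur in each determinant. For the sets $I$ in the product we have
$$q^{n-\#I}\pi^{m(p-1)\delta_I}=(-1)^{m(n-\#I)}\pi^{m(p-1)\delta}.$$
Thus Theorem \ref{main} is \cite[Theorem 1]{bl}, except that this sign is omitted there, although the factor $q^{n-\#I}$ is present up to the last step of the proof. The sign has no effect when $p=2$, when $m$ is even, or when only $I=[n]$ occurs. In general it is necessary, see Remark \ref{sign}.

\medskip

The difficulty in the theorem is that congruences for the sums $S_r(f)$ cannot be exponentiated, because of the denominators. Blache gets around it with Dwork's theory. He proves a congruence of Stickelberger type for a splitting function, writes the $L$-function in terms of Fredholm determinants by the trace formula, expands these in cyclic minors, and identifies the dominant minors through a series of lemmas on cutting and gluing solutions of modular equations. We know of no proof by another method. (The congruence is also the subject of the later article \cite{bl3}, whose text we have not been able to consult; our comparisons refer to \cite{bl}.)

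We replace $\zeta$ by $1+X$, where $X$ is a variable. The lowest term in $X$ is given by an \emph{equality} in characteristic zero. It can therefore be computed with the ordinary exponential series, and then exponentiated, with no regard for denominators. To return to $X=\zeta-1$ one only needs the higher terms to have integral coefficients, and this follows from the Euler product. No splitting function, Gauss sum, infinite matrix or minor is needed.

Several ingredients are borrowed. The deformation is the $T$-adic $L$-function of Liu and Wan, who observed its integrality and used it to compare Newton polygons under specialization \cite[\S2]{lw}; their own estimates for it come from Dwork's trace formula. Estimating character sums by an elementary expansion at Teichm\"uller points goes back at least to Wan \cite{wan}. The modular equations are due to Moreno, Shum, Castro and Kumar \cite{mm}. The recurrence and the cutting process behind our walks appear in \cite[\S1]{bl0}, and such walks of carries have recently been applied to particular sums in \cite{cheng} and \cite[\S5]{sx}. Lemma \ref{ineq} and its argument come from \cite{bl}. Finally, what replaces the gluing lemmas is a standard property of the critical graph in max-plus algebra \cite[Chapter 3]{bcoq}. Everything that we use from these sources is proved below.

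\medskip

In Section \ref{deform} we factor the deformed $L$-function into integral series $Z_I$. In Section \ref{walks} we show that the terms of least weight in the logarithm of $Z_I$ are given by traces of products of conjugates of $M_I$. We specialize $X$ and prove Theorem \ref{main} in Section \ref{cong}.

\section{A deformation of the $L$-function}
\label{deform}

In this section we expand the deformed $L$-function in two ways. The first shows that it is integral, and the second makes its terms explicit. We agree that $0^0=1$.

\subsection{The Euler product}

For $x\in k_r^n$, with Teichm\"uller lift $\hat x$, set
$$a_r(x):=\sum_{i=0}^{mr-1}\sum_{d\in D}(\gamma_d\hat x^d)^{p^i}.$$
This number is fixed by Frobenius, so it lies in $\Z_p$, and it reduces to $\Tr_{k_r/\F_p}f(x)$. For $J\subset[n]$, let $\A^J\subset\A^n$ be defined by the vanishing of the coordinates outside $J$, and put
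$$\cL_J(X,T):=\exp\Big(\sum_{r\geq1}\frac{T^r}{r}\sum_{x\in\A^J(k_r)}(1+X)^{a_r(x)}\Big).$$

\begin{lemma}
\label{euler}
We have $\cL_J\in1+T\Z_p[[X,T]]$, and $\cL_{[n]}(\zeta-1,T)=L(\A^n,f;T)$.
\end{lemma}

\begin{proof}
If $x$ has degree $s$ over $k$, then $a_{js}$ takes the value $ja_s(x)$ at each of the $s$ conjugates of $x$. Grouping conjugate points, we get a product over the closed points of $\A^J$,
$$\cL_J(X,T)=\prod_x\left(1-(1+X)^{a_{\deg x}(x)}T^{\deg x}\right)^{-1}.$$
For $a\in\Z_p$, the series $(1+X)^a=\sum\binom aj X^j$ lies in $\Z_p[[X]]$ and takes the value $\psi(a\bmod p)$ at $X=\zeta-1$: this is clear for $a\in\N$, and follows in general by continuity. So the product is integral, and for $J=[n]$ it specializes to the Euler product of $L(\A^n,f;T)$.
\end{proof}

\subsection{Decomposition according to supports}

For $v=(v_d)\in\N^D$, write
$$|v|:=\sum_dv_d,\qquad \ang v:=\sum_dv_d\,d\in\N^n,\qquad v!:=\prod_dv_d!,\qquad\Gamma^v:=\prod_d\gamma_d^{v_d}.$$

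\begin{definition}
A \emph{word} of length $\ell\geq1$ is a sequence $W=(v_0,\ldots,v_{\ell-1})$ of elements of $\N^D$. Its \emph{weight} is $|W|:=\sum|v_i|$, and we set
$$U(W):=\sum_{i=0}^{\ell-1}p^{\ell-1-i}v_i,\qquad c(W):=\frac{\Gamma^{U(W)}}{v_0!\cdots v_{\ell-1}!}=\prod_{i=0}^{\ell-1}\Big(\frac{\Gamma^{v_i}}{v_i!}\Big)^{\tau^{\ell-1-i}}.$$
For $I\subset[n]$, let $\cW_I(\ell)$ be the set of words of length $\ell$ such that the coordinates of $\ang{U(W)}$ indexed by $I$ are positive multiples of $p^\ell-1$, and the others are zero. With $t:=\log(1+X)$, define in $K[[X,T]]$
$$Z_I(X,T):=\exp\Big(\sum_{r\geq1}(q^r-1)^{\#I}\,\frac{T^r}{r}\sum_{W\in\cW_I(mr)}c(W)\,t^{|W|}\Big).$$
\end{definition}

The inner sum makes sense since there are finitely many words of given length and weight.

\begin{lemma}
\label{factor}
For any $J\subset[n]$ we have
$$\cL_J(X,T)=\prod_{I\subset J}Z_I(X,q^{\#J-\#I}T),\qquad\text{and}\qquad Z_J\in1+T\Z_p[[X,T]].$$
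\end{lemma}

\begin{proof}
Let $\ell=mr$ and $x\in k_r^n$. Expanding each exponential as a formal series, we get
$$(1+X)^{a_r(x)}=\prod_{i=0}^{\ell-1}\prod_{d\in D}\exp\left(t\,(\gamma_d\hat x^d)^{p^{\ell-1-i}}\right)=\sum_Wc(W)\,t^{|W|}\,\hat x^{\ang{U(W)}},$$
where $W$ runs over all words of length $\ell$. For $b\in\N$, the sum $\sum_{y\in k_r}\hat y^b$ equals $q^r$ if $b=0$, equals $q^r-1$ if $b$ is a positive multiple of $q^r-1$, and vanishes otherwise. Hence
$$\sum_{x\in\A^J(k_r)}(1+X)^{a_r(x)}=\sum_{I\subset J}q^{r(\#J-\#I)}(q^r-1)^{\#I}\sum_{W\in\cW_I(\ell)}c(W)\,t^{|W|},$$
which gives the factorization. The factor indexed by $I=J$ is $Z_J(X,T)$, and $1+T\Z_p[[X,T]]$ is a group. So the second assertion follows from Lemma \ref{euler}, by induction on $\#J$.
\end{proof}

\section{Minimal solutions and closed walks}
\label{walks}

In this section we fix $I\subset[n]$ and look for the words of least weight in $\cW_I(\ell)$. The letters $v_i$ of a word in $\cW_I(\ell)$ vanish outside $D_I$. Accordingly we regard them as elements of $\N^{D_I}$, and $D_I$ as a subset of $\N^I$.

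\subsection{The density and the matrix}

We first recall the definitions of \cite{bl}.

\begin{definition}
\label{defM}
(i) A \emph{solution} of length $\ell\geq1$ is a tuple $U\in\{0,\ldots,p^\ell-1\}^{D_I}$ such that $\ang U\in(p^\ell-1)\N_{>0}^I$. Its \emph{weight} $s_p(U)$ is the sum of the base $p$ digits of all its entries, and its \emph{density} is $s_p(U)/((p-1)\ell)$. The $p$-\emph{density} $\delta_I$ is the infimum of the densities of the solutions of all lengths, or $\infty$ if there is no solution. A solution of density $\delta_I$ is \emph{minimal}.

(ii) Write each entry of $U$ with $\ell$ digits, and let the shift $\sigma$ move the leading digit to the last place; modulo $p^\ell-1$, this is multiplication by $p$. Set $\varphi_U(i):=\ang{\sigma^iU}/(p^\ell-1)$ for $i\in\Z/\ell\Z$. The solution $U$ is \emph{irreducible} if $\varphi_U$ is injective.

(iii) The \emph{minimal support} $\Sigma_I$ is the union of the images of the $\varphi_U$, for $U$ minimal and irreducible. For $e,e'\in\Sigma_I$, let $V(e,e')\subset\{0,\ldots,p-1\}^{D_I}$ be the set of residues modulo $p$ of the minimal irreducible $U$ with $\varphi_U(-1)=e$ and $\varphi_U(0)=e'$. Then
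$$M_I:=\Big(\sum_{v\in V(e,e')}\frac{\Gamma^v}{v!}\Big)_{e,e'\in\Sigma_I}.$$
\end{definition}

For $I=\emptyset$ the set $\N_{>0}^I$ is a point, and we get $\delta_\emptyset=0$, $M_\emptyset=(1)$. We check in Remark \ref{finite} that $\Sigma_I$ is finite, and that a finite $\delta_I$ is attained.

\begin{lemma}
\label{ineq}
We have $\delta\leq\delta_I+n-\#I$.
\end{lemma}

\begin{proof}
For each $j\notin I$, choose some $d\in D$ with non zero $j$-th coordinate. This gives at most $n-\#I$ elements of $D\setminus D_I$. Extend a solution of length $\ell$ for $D_I$ by $p^\ell-1$ at these elements, and by $0$ elsewhere. We obtain a solution for $D$, and the density has increased by at most $n-\#I$.
\end{proof}

\subsection{Closed walks}

Consider the directed graph with vertex set $\N_{>0}^I$, having an arrow $e\to e'$ labelled $v$ for each $v\in\N^{D_I}$ such that $\ang v=pe-e'$. The weight of a walk is the sum of the $|v|$ over its labels. A closed walk $e_0\to\cdots\to e_\ell=e_0$ comes with its starting point. We call it \emph{simple} if $e_0,\ldots,e_{\ell-1}$ are distinct, and \emph{reduced} if all entries of its labels are less than $p$. By cutting at repeated vertices, any closed walk decomposes into simple closed walks.

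\begin{lemma}
\label{dict}
Let $\ell\geq1$.
\begin{itemize}
\item[(i)] Reading the labels identifies the closed walks of length $\ell$ with the words in $\cW_I(\ell)$.
\item[(ii)] The map $W\mapsto U=U(W)$ is a weight preserving bijection from the reduced closed walks of length $\ell$ to the solutions of length $\ell$. The vertices of $W$ are $e_i=\varphi_U(i)$, and its last label is $U\bmod p$.
\item[(iii)] If a closed walk is not reduced, there is a reduced one of the same length and of smaller weight.
\end{itemize}
\end{lemma}

\begin{proof}
Given $W=(v_i)$, the equations $pe_i-e_{i+1}=\ang{v_i}$, $i\in\Z/\ell\Z$, have a unique solution with $e_i\in\Q^I$, namely
\begin{equation}
\label{vertex}
e_i=\frac1{p^\ell-1}\sum_{j=0}^{\ell-1}p^{\ell-1-j}\ang{v_{i+j}}.
\end{equation}
Thus $W\in\cW_I(\ell)$ if and only if $e_0\in\N_{>0}^I$. In that case all the $e_i$ are integral by the equations, and have positive coordinates by \eqref{vertex}. This proves (i). For (ii), use \eqref{vertex} and note that a reduced $W$ is just the base $p$ expansion of $U(W)$.

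For (iii), suppose that $v_{i,d}\geq p$. Subtract $p$ from $v_{i,d}$ and add $1$ to $v_{i-1,d}$, indices being taken modulo $\ell$. If $i\neq0$, then $U(W)$ does not change. If $i=0$, its entry at $d$ decreases by $p^\ell-1$ and remains positive. In both cases the new word lies in $\cW_I(\ell)$, and the weight has dropped by $p-1$. We repeat this until the word is reduced.
\end{proof}

\begin{remark}
\label{finite}
Irreducible solutions correspond to simple reduced closed walks. Their vertices $\varphi_U(i)$ are bounded coordinatewise by $\sum_{d\in D_I}d$. So they are finite in number, and $\Sigma_I$ is finite. By cutting, the density of any solution is a weighted mean of densities of irreducible ones. Hence $\delta_I$, when finite, is attained and rational.
\end{remark}

\begin{proposition}
\label{trace}
Assume $\delta_I<\infty$. Any $W\in\cW_I(\ell)$ has weight at least $(p-1)\delta_I\ell$, and
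$$\sum_{\substack{W\in\cW_I(\ell)\\|W|=(p-1)\delta_I\ell}}c(W)=\Tr\left(M_I^{\tau^{\ell-1}}\cdots M_I^\tau M_I\right).$$
\end{proposition}

\begin{proof}
Define the \emph{excess} $\varepsilon$ of a walk as its weight minus $(p-1)\delta_I$ times its length; it is additive. By Lemma \ref{dict}, closed walks have non negative excess, which is the first assertion, and those of excess zero correspond exactly to the minimal solutions.

Call an arrow \emph{critical} if it lies on a simple closed walk of excess zero. We may rotate this walk so that the arrow comes last. Then Lemma \ref{dict} (ii) shows that critical arrows have their ends in $\Sigma_I$, and that $V(e,e')$ is the set of labels of the critical arrows $e\to e'$. So the trace above is the sum of the $c(W)$ over the closed walks of length $\ell$ all of whose arrows are critical. We have to show that these are the closed walks of length $\ell$ and excess zero.

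If $\varepsilon(W)=0$, cut $W$ into simple closed walks. Their excesses are non negative with sum zero, so they all vanish, and every arrow of $W$ is critical.

Conversely, let $W$ consist of the critical arrows $\alpha_i:e_i\to e_{i+1}$, $0\leq i<\ell$. For each $i$ there is a walk $P_i$ from $e_{i+1}$ back to $e_i$, possibly empty, with $\varepsilon(P_i)=-\varepsilon(\alpha_i)$. Following $P_{\ell-1},\ldots,P_0$ in turn, we get a closed or empty walk of excess $-\varepsilon(W)$. Thus $\varepsilon(W)$ and $-\varepsilon(W)$ are both non negative, and $\varepsilon(W)=0$.
\end{proof}

\section{Congruences}
\label{cong}

We now take the lowest terms of each $Z_I$, and only afterwards set $X=\zeta-1$. The theorem follows by multiplying the results.

\subsection{The congruence for one factor}

Assume $\delta_I<\infty$, and set
$$\kappa:=m(p-1)\delta_I,\qquad A:=M_I^{\tau^{m-1}}\cdots M_I^\tau M_I,\qquad\Delta(Y):=\det(1-YA).$$

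\begin{proposition}
\label{onefactor}
Both $Z_I(\zeta-1,T)$ and $\Delta(\pi^\kappa T)$ lie in $\cM_{\delta_I}$, and
$$Z_I(\zeta-1,T)\equiv\Delta(\pi^\kappa T)^{(-1)^{\#I+1}}\mod\cI_{\delta_I}.$$
\end{proposition}

\begin{proof}
Since $\tau^m=1$ and $t\equiv X\bmod X^2$, Proposition \ref{trace} shows that $\Tr(A^r)=0$ unless $\kappa r\in\Z$, and that
\begin{equation}
\label{lowest}
\sum_{W\in\cW_I(mr)}c(W)\,t^{|W|}=\Tr(A^r)X^{\kappa r}+(\text{terms of degree}>\kappa r).
\end{equation}
In particular $\Delta(Y)=\exp(-\sum_r\Tr(A^r)Y^r/r)$ involves only powers $Y^s$ with $\kappa s\in\Z$. Its coefficients are integral, since the factorials in $M_I$ are prime to $p$. They are fixed by $\tau$, which permutes the factors of $A$ cyclically. Hence $\Delta\in\Z_p[Y]$, and $\Delta(\pi^\kappa T)\in\cM_{\delta_I}$.

Consider the series
$$H(Y):=\exp\Big(\sum_{r\geq1}(q^r-1)^{\#I}\Tr(A^r)\frac{Y^r}{r}\Big)=\prod_{j=0}^{\#I}\Delta(q^jY)^{(-1)^{\#I-j+1}\binom{\#I}{j}}.$$
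It lies in $\Z_p[[Y]]$, and is congruent to $\Delta(Y)^{(-1)^{\#I+1}}$ modulo $p$.

By \eqref{lowest} we have $Z_I=H(X^\kappa T)\exp(R)$, where $R\in TK[[X,T]]$ involves only monomials $X^jT^s$ with $j>\kappa s$. Therefore the difference $Z_I-H(X^\kappa T)$ also involves only such monomials. By Lemma \ref{factor}, this difference has its coefficients in $\Z_p$. We may thus substitute $X=\zeta-1$ in it, and since $v_q(\zeta-1)=1/(m(p-1))$, we get
$$Z_I(\zeta-1,T)-H\left((\zeta-1)^\kappa T\right)\in\cI_{\delta_I}.$$
Finally $(\zeta-1)/\pi\equiv1\bmod\pi$, so that $H((\zeta-1)^\kappa T)$ lies in $\cM_{\delta_I}$ and is congruent to $\Delta(\pi^\kappa T)^{(-1)^{\#I+1}}$ modulo $\cI_{\delta_I}$.
\end{proof}

\subsection{The congruence for the $L$-function}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{euler} and \ref{factor} give
$$L(\A^n,f;T)=\prod_{I\subset[n]}Z_I(\zeta-1,q^{n-\#I}T).$$
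If $\delta_I=\infty$, the sets $\cW_I(\ell)$ are empty by Lemma \ref{dict}, and $Z_I=1$. Otherwise put $\lambda:=\delta_I+n-\#I$, so that $\lambda\geq\delta$ by Lemma \ref{ineq}. The substitution $T\mapsto q^{n-\#I}T$ sends $\cM_{\delta_I}$ into $\cM_\lambda\subset\cM_\delta$, and $\cI_{\delta_I}$ into $\cI_\lambda$. We apply it to Proposition \ref{onefactor}. If $\lambda>\delta$, the factor indexed by $I$ is an element of $\cM_\lambda$ with constant term $1$, hence is congruent to $1$ modulo $\cI_\delta$. If $\lambda=\delta$, it is congruent modulo $\cI_\delta$ to the factor indexed by $I$ in the theorem.
\end{proof}

We close with an example showing that the sign discussed in the introduction cannot be dropped.

\begin{remark}
\label{sign}
Take $q=p=3$, $D=\{(2,0),(0,1)\}$ and $f=x_1^2+x_2$. The sum over $x_2$ vanishes, so $L(\A^2,f;T)=1$. In a solution of length $\ell$, the entry at $(2,0)$ is $(3^\ell-1)/2$ or $3^\ell-1$, and the entry at $(0,1)$ is $3^\ell-1$. Hence $\delta_{\{1\}}=1/2$, $\delta_{\{2\}}=1$ and $\delta=3/2$. The product is over $I=\{1\}$ and $I=\{1,2\}$, whose matrices are $(1)$ and $(1/2)$. As $3\pi=-\pi^3$, it equals $(1+\pi^3T)/(1-\pi^3T/2)$, which is indeed congruent to $1$ modulo $\cI_{3/2}$. Without the sign one would get
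$$\frac{1-\pi^3T}{1-\pi^3T/2}=1-\frac{\pi^3}{2}T+\cdots,$$
which is not.
\end{remark}

\end{document}
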